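\documentclass[12pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\title[Steklov eigenvalues and plane waves]{Steklov eigenvalues of submanifolds with prescribed boundary: a short proof by plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colbois, Girouard and Gittins proved that an $n$-dimensional submanifold $M\subset\R^m$ with prescribed boundary satisfies $\sigma_k(M)\le A|M|k^{2/(n-1)}$. We give a short proof, in which the test function is a plane wave with Gaussian frequency and no decomposition of the boundary is needed. The constant is explicit and independent of $m$. The same computation gives their bound for boundaries that enclose a flat domain.
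\end{abstract}
\maketitle

\section{Introduction}

Let $M\subset\R^m$ be a smooth compact submanifold of dimension $n\ge2$ with nonempty boundary $\Sigma$. A number $\sigma$ is a Steklov eigenvalue of $M$ if the problem
$$\Delta u=0\ \text{ in }M,\qquad \partial_\nu u=\sigma u\ \text{ on }\Sigma$$
has a solution with nonzero boundary values, $\nu$ being the outward unit normal. We list these eigenvalues with multiplicity as $0=\sigma_0\le\sigma_1\le\sigma_2\le\cdots$. Closed components of $M$ add volume without changing the spectrum, so we assume that there are none.

The main theorem of Colbois, Girouard and Gittins \cite[Theorem~1.1]{CGG} says that, once $\Sigma$ is fixed, every eigenvalue is controlled by the volume $|M|$. Their proof rests on a decomposition theorem for metric measure spaces due to Colbois and Maerten \cite{CM}. It supplies $2k+2$ well-separated sets, each carrying a definite share of the volume of $\Sigma$. One then selects $k+1$ of them and builds cutoff functions around these. Colbois and Gittins \cite[Theorem~1.6]{CGi} later expressed the constant through the intersection index of $\Sigma$, and Colbois and Girouard \cite{CG} extended the theorem to abstract Riemannian manifolds. Both of these proofs use the same decomposition.

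Here we prove the theorem by computing the Gaussian average of one elementary inequality. Write $\omega_{n-1}$ for the volume of the unit ball in $\R^{n-1}$ and $B(x,\rho)$ for an open ball in $\R^m$. The \emph{maximal density} of $\Sigma$ is
$$\Theta_\Sigma=\sup_{x\in\R^m,\ \rho>0}\frac{|\Sigma\cap B(x,\rho)|}{\omega_{n-1}\rho^{n-1}}.$$

\begin{thm}\label{thm:main}
Let $\Sigma\subset\R^m$ be a smooth closed submanifold of dimension $n-1$, possibly disconnected. Then $\Theta_\Sigma$ is finite and, for every compact $n$-dimensional submanifold $M\subset\R^m$ with $\partial M=\Sigma$ and every $k\ge1$,
\begin{equation}\label{ineq:main}
\sigma_k(M)\le A\,|M|\,k^{2/(n-1)},\qquad\text{where}\quad
A=\frac{4\pi n}{|\Sigma|}\left(\frac{2\Theta_\Sigma}{|\Sigma|}\right)^{2/(n-1)}.
\end{equation}
\end{thm}

\begin{rem}
In \cite[Remark~1.2]{CGG} the constant is controlled by the volume of $\Sigma$, a lower Ricci bound, the diameter, the number of components and their distortion. These data also control our constant, by \eqref{ineq:density} below. More precisely, the proof in \cite{CGG} ends with an inequality of the form \eqref{ineq:main}, where the place of $4\pi n$ is taken by a factor that grows exponentially with $m$.
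\end{rem}

\begin{rem}
If $i(\Sigma)$ denotes the intersection index, then $\omega_{n-1}\Theta_\Sigma\le\frac12|\mathbb S^{n-1}|\,i(\Sigma)$; see \cite{CDE} or \cite[Proposition~3.1]{CGi}. Thus Theorem~\ref{thm:main} also contains \cite[Theorem~1.6]{CGi}, and removes the ambient dimension from its constant.
\end{rem}

When $\Sigma$ encloses a flat domain, the volume of that domain is the only information needed about $\Sigma$. This is \cite[Theorem~1.5]{CGG}, which is proved there by a separate argument in four steps. For us it is a second application of the same computation.

\begin{thm}\label{thm:flat}
Let $\Omega\subset\R^n\times\{0\}\subset\R^m$ be a bounded domain with smooth boundary $\Sigma$. For every compact $n$-dimensional submanifold $M\subset\R^m$ with $\partial M=\Sigma$ and every $k\ge1$,
$$\sigma_k(M)\le16\pi n\,\frac{|M|}{|\Omega|^{(n+1)/n}}\,k^{2/(n-1)}.$$
\end{thm}

The idea of averaging over plane waves is due to Kr\"oger \cite{Kr}, who used it for Neumann eigenvalues of Euclidean domains. It was developed into the averaged variational principle by Harrell and Stubbe \cite{HS} and by El Soufi, Harrell, Ilias and Stubbe \cite{EHIS}. The closest use that we know of is by Hassannezhad and Laptev \cite{HL}, for the sloshing problem. There the Steklov condition is imposed on a flat piece of the boundary, so that Plancherel's theorem applies, as it does in \cite{Kr}. Our contribution is to observe that, with a Gaussian weight on the frequencies, an upper bound on the density can take the place of Plancherel's theorem. This makes the method work for an arbitrary boundary in any codimension.

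\subsection*{Plan of the paper}
Section~\ref{section:facts} recalls the variational inequality. In Section~\ref{section:upper} we average it and deduce both theorems. The results of \cite{CGG} on hypersurfaces of revolution are independent of these bounds and are not discussed here.

\section{A general fact about the Steklov problem}\label{section:facts}

Let $u_0,u_1,\dots$ be real eigenfunctions for $\sigma_0,\sigma_1,\dots$, orthonormal in $L^2(\Sigma)$. Rayleigh's principle states that
\begin{equation}\label{ineq:rayleigh}
\sigma_k\int_\Sigma|g|^2\,dV_\Sigma\le\int_M|\nabla g|^2\,dV_M
\end{equation}
whenever $g\in C^\infty(M,\C)$ is orthogonal to $u_0,\dots,u_{k-1}$ in $L^2(\Sigma)$. We use the following standard reformulation (compare \cite[Section~2]{HL}). For Theorem~\ref{thm:main} the reader may take $\mu=dV_\Sigma$ and $v_j=u_{j-1}$. Smaller measures are needed only for Theorem~\ref{thm:flat}.

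\begin{lemma}\label{lemma:variational}
Let $k\ge1$ and let $\mu\le dV_\Sigma$ be a Borel measure on $\Sigma$. There are $\ell\le k$ real functions $v_1,\dots,v_\ell$, orthonormal in $L^2(\mu)$, such that every $f\in C^\infty(M,\C)$ satisfies
\begin{equation}\label{ineq:variational}
\sigma_k\bigg(\int|f|^2\,d\mu-\sum_{j=1}^{\ell}\Big|\int fv_j\,d\mu\Big|^2\bigg)\le\int_M|\nabla f|^2\,dV_M.
\end{equation}
\end{lemma}

\begin{proof}
Set $c_j=\int_\Sigma fu_j\,dV_\Sigma$ and $g=f-\sum_{j<k}c_ju_j$, so that \eqref{ineq:rayleigh} applies to $g$. Green's formula gives $\int_M\nabla f\cdot\nabla u_j=\sigma_jc_j$ and $\int_M\nabla u_i\cdot\nabla u_j=\sigma_j\delta_{ij}$. Hence
$$\int_M|\nabla g|^2=\int_M|\nabla f|^2-\sum_{j<k}\sigma_j|c_j|^2\le\int_M|\nabla f|^2.$$
Let $(v_j)$ be a real orthonormal basis of the span of $u_0,\dots,u_{k-1}$ in $L^2(\mu)$. The bracket in \eqref{ineq:variational} is the squared distance from $f$ to this span. It is therefore at most $\int|g|^2\,d\mu\le\int_\Sigma|g|^2\,dV_\Sigma$.
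\end{proof}

\section{Upper bounds from plane waves}\label{section:upper}

\subsection{A Gaussian average}
Both theorems will be read off from the next statement.

\begin{prop}\label{prop:average}
Let $\mu\le dV_\Sigma$ be a Borel measure on $\Sigma$ of total mass $V>0$. Suppose that $\mu(B(x,\rho))\le\Theta\,\omega_{n-1}\rho^{n-1}$ for all $x\in\R^m$ and $\rho>0$. Then, for every $k\ge1$,
$$\sigma_k(M)\le4\pi n\,\frac{|M|}{V}\left(\frac{2\Theta k}{V}\right)^{2/(n-1)}.$$
\end{prop}

\begin{proof}
Let $\E$ denote the integral over $\xi\in\R^m$ against the probability measure $e^{-\pi|\xi|^2}d\xi$. For each $z\in\R^m$,
$$\E\,(\xi\cdot z)^2=\frac{|z|^2}{2\pi},\qquad \E\,e^{2\pi i\,\xi\cdot z}=e^{-\pi|z|^2}.$$
Fix $r>0$. We insert the plane wave $f_\xi(x)=e^{2\pi i\,\xi\cdot x/r}$ in \eqref{ineq:variational} and apply $\E$ to each term.

Since $|f_\xi|=1$, we have $\int|f_\xi|^2\,d\mu=V$. If $e_1,\dots,e_n$ is an orthonormal basis of $T_xM$, then
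$$\E\,|\nabla f_\xi(x)|^2=\frac{4\pi^2}{r^2}\sum_{a=1}^n\E\,(\xi\cdot e_a)^2=\frac{2\pi n}{r^2}.$$
For the remaining terms, put $K(x,y)=e^{-\pi|x-y|^2/r^2}$. For $0<t<1$, the set $\{y:K(x,y)>t\}$ is the ball of radius $\rho_t=r\sqrt{\log(1/t)/\pi}$ about $x$. Integrating over these level sets,
\begin{equation}\label{ineq:kernel}
\int K(x,y)\,d\mu(y)\le\Theta\int_0^1\omega_{n-1}\rho_t^{n-1}\,dt
=\Theta\int_{\R^{n-1}}e^{-\pi|z|^2/r^2}\,dz=\Theta r^{n-1}.
\end{equation}
As in Schur's test, we now use $v_j(x)v_j(y)\le\frac12\big(v_j(x)^2+v_j(y)^2\big)$ and the symmetry of $K$:
\begin{align*}
\E\,\Big|\int f_\xi v_j\,d\mu\Big|^2
&=\iint K(x,y)\,v_j(x)v_j(y)\,d\mu(y)\,d\mu(x)\\
&\le\iint K(x,y)\,v_j(x)^2\,d\mu(y)\,d\mu(x)\le\Theta r^{n-1}.
\end{align*}
The average of \eqref{ineq:variational} therefore yields
$$\sigma_k\,\big(V-k\Theta r^{n-1}\big)\le\frac{2\pi n\,|M|}{r^2}.$$
The choice $r^{n-1}=V/(2\Theta k)$ gives the result.
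\end{proof}

\subsection{Proof of the bound for an arbitrary boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality \eqref{ineq:main} is Proposition~\ref{prop:average} with $\mu=dV_\Sigma$ and $\Theta=\Theta_\Sigma$.

It remains to bound $\Theta_\Sigma$, which we do as in \cite[Section~4.2]{CGG}. Let $\Sigma$ have components $\Sigma_1,\dots,\Sigma_b$, each with intrinsic diameter at most $D$ and $\mathrm{Ric}\ge-(n-2)\kappa^2$, where $\kappa>0$. Let
$$\gamma=\max_i\ \sup_{x\ne y\in\Sigma_i}\frac{d_{\Sigma_i}(x,y)}{|x-y|}$$
be their largest distortion. It is finite by compactness, since the quotient tends to $1$ at the diagonal. If $B(x,\rho)$ contains a point $y\in\Sigma_i$, then $B(x,\rho)\cap\Sigma_i$ lies in the geodesic ball of radius $2\gamma\rho$ about $y$. By Bishop's comparison theorem \cite[Chapter~III]{Ch}, the volume element in geodesic polar coordinates at distance $t\le D$ from $y$ is at most
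$$\big(\kappa^{-1}\sinh\kappa t\big)^{n-2}\le e^{(n-2)\kappa D}\,t^{n-2}.$$
Integrating, and summing over the components, we get
\begin{equation}\label{ineq:density}
\Theta_\Sigma\le b\,(2\gamma)^{n-1}e^{(n-2)\kappa D}.
\end{equation}
In particular, $\Theta_\Sigma$ is finite.
\end{proof}

\subsection{Proof of the bound for the boundary of a flat domain}
This time we choose for $\mu$ the Lebesgue measure of a projection of $\Sigma$, lifted back to $\Sigma$. A large projection is provided by the Loomis--Whitney inequality \cite{LW}: if $\Omega\subset\R^n$ is bounded and open, and $p_i:\R^n\to\R^{n-1}$ forgets the $i$-th coordinate, then
$$|\Omega|^{n-1}\le\prod_{i=1}^n|p_i(\Omega)|.$$

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Identify $\R^n\times\{0\}$ with $\R^n$, and order its coordinates so that $|p_n(\Omega)|\ge|\Omega|^{(n-1)/n}$. Let $p:\R^m\to\R^{n-1}$ be the projection on the first $n-1$ coordinates, and let $P=p(\Sigma)$. A line of $\R^n$ that meets $\Omega$ also meets $\Sigma$, so $|P|\ge|\Omega|^{(n-1)/n}$.

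For $z\in P$, let $s(z)$ be the point of $\Sigma\cap p^{-1}(z)$ with the smallest $n$-th coordinate. Since $\Sigma$ is compact, this coordinate is lower semicontinuous in $z$, and so $s$ is a Borel map. For Borel sets $\mathcal O\subset\R^m$ define
$$\mu(\mathcal O)=|s^{-1}(\mathcal O)|,\qquad\text{and note that}\quad s^{-1}(\mathcal O)\subset p(\mathcal O\cap\Sigma).$$
The map $p$ is $1$-Lipschitz and thus does not increase $(n-1)$-dimensional Hausdorff measure, which gives $\mu\le dV_\Sigma$. It sends a ball to a ball of the same radius, which gives $\mu(B(x,\rho))\le\omega_{n-1}\rho^{n-1}$. Proposition~\ref{prop:average}, with $\Theta=1$ and $V=|P|$, now shows that
\[
\sigma_k(M)\le4\pi n\,\frac{|M|\,(2k)^{2/(n-1)}}{|P|^{(n+1)/(n-1)}}
\le16\pi n\,\frac{|M|}{|\Omega|^{(n+1)/n}}\,k^{2/(n-1)}.\qedhere
\]
\end{proof}

\end{document}
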